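\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\GH}{\mathfrak H}
\newcommand{\gn}{\mathfrak n}
\newcommand{\SA}{\mathscr A}
\newcommand{\SE}{\mathscr E}
\newcommand{\sm}{\mathsf m}
\newcommand{\sq}{\mathsf q}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Interacting Landau particles]
{Eigenvalue distribution of interacting Landau particles in an expanding
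electric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bosons or fermions in the lowest Landau level, with an arbitrary
stable contact repulsion, confined by an expanding potential $V(t^{-1}x)$.
When $t$, the coupling constant and the number of particles tend to infinity,
we obtain quasi-classical formulas for the logarithm of the eigenvalue
counting function and for the free energy. The local density of states is
determined by the number of polynomial zero modes of the interaction. For the
Laughlin, Moore--Read and Read--Rezayi interactions this establishes
fractional exclusion statistics in a general potential, also at infinite
coupling. No spectral gap is assumed.
\end{abstract}

\maketitle

\section{Introduction and main result}

Each level of the Landau Hamiltonian with a constant magnetic field $B$
carries $B/2\pi$ states per unit area. Rozenblum and Sobolev \cite{RS} showed
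that an expanding potential $V^{(t)}(x)=V(t^{-1}x)$ acts on these states
locally. If $P$ is the projection onto a level and $V$ is integrable, then for
generic $\lambda>0$ the Toeplitz operator $PV^{(t)}P$ has
$t^2\frac{B}{2\pi}|\{V>\lambda\}|+o(t^2)$ eigenvalues above $\lambda$. This
describes a large sample of independent electrons.

In the fractional quantum Hall regime the particles repel each other strongly.
The standard models are Haldane's pseudopotentials \cite{Hal83} and their
few-body versions \cite{MR,RR,SRC}. It is expected that the states are still
counted locally, but with a generalized Pauli principle
\cite{Hal91,Wu,GS,BH}. This expectation rests on the cases of a sphere without
a potential and of a harmonic trap (see e.g.\ \cite{DO}), where counting
eigenvalues amounts to counting polynomials. For a general potential there is
no such reduction, and the rigorous results concern the lowest eigenvalue.
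Lieb, Rougerie and Yngvason \cite{LRY,RY} found its asymptotics, assuming that
the wave function is divisible by the Laughlin function; see \cite{OR,Th} for
refinements. This restriction is usually motivated by a spectral gap of the
interaction. Such a gap has recently been obtained at filling $1/3$ on the
sphere \cite{OA}, while for some other interactions it is expected to be
absent \cite{Read}.

The purpose of this paper is to find the distribution of the whole many-body
spectrum, for all contact interactions and without restricting the wave
function. We take $B=2$, identify $\R^2$ with $\C$, write $dz$ or $dx$ for the
area measure, and put $d\sigma=\frac{B}{2\pi}dx=\pi^{-1}dx$. The space $\GH_n$
of $n$ particles in the lowest level consists of the entire functions on
$\C^n$, symmetric for bosons and antisymmetric for fermions, with finite norm
$\|\Psi\|^2=\int|\Psi|^2\prod_i e^{-|z_i|^2}dz_i$.

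A \emph{contact interaction} is a finite set $\CD$ of differential operators.
Each $D\in\CD$ acts in $r=r(D)\ge2$ variables and is a homogeneous polynomial
in the differences $\p_i-\p_j$, $i,j\le r$. The interaction energy is
\begin{equation}\label{W:eq}
W_n[\Psi]=\sum_{D\in\CD}\binom nr\int
\bigl|(D\Psi)(z,\dots,z,z_{r+1},\dots,z_n)\bigr|^2
e^{-r|z|^2}dz\prod_{i>r}e^{-|z_i|^2}dz_i .
\end{equation}
For example, $D=(\p_1-\p_2)^l$ gives a multiple of the $l$-th Haldane
pseudopotential. For bosons we always assume that $\CD$ is \emph{stable}, that
is, contains a non-zero constant. Otherwise any number of bosons can occupy
one coherent state at no interaction cost.

Let $V$ be real and continuous, with
\begin{equation}\label{V:eq}
V(x)/\log|x|\to\infty\ \text{ as }|x|\to\infty,\qquad V(x)\le C(1+|x|)^C .
\end{equation}
For $g>0$ let $H_n=H_n^{(t)}(g,V)$ be the operator in $\GH_n$ defined by the
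form of
\[
gW_n+\sum_{i=1}^nV^{(t)}(z_i).
\]
For $g=\infty$ the form is restricted to the kernel of $W_n$, so that $H_n$ is
a many-body Toeplitz operator. The spectrum of $H_n$ is discrete, and
$N(E;H_n)$ denotes the number of eigenvalues below $E$.

The asymptotic coefficients are defined algebraically. Let $\CI_n$ be the
space of all entire functions of the given symmetry for which the integrands
in \eqref{W:eq} vanish. We call them \emph{zero modes}. Let $\CI_{n,J}$ consist
of the polynomials in $\CI_n$ of degree less than $J$ in each variable, and
let $h(n,J)=\dim\CI_{n,J}$, $h(0,J)=1$. Put
\begin{gather*}
p_J(v)=\frac1J\log\sum_{n\ge0}h(n,J)e^{-vn},\qquad p(v)=\inf_{J\ge1}p_J(v),\\
s(\rho)=\inf_{v\in\R}\bigl(p(v)+v\rho\bigr),\qquad
\nu=\lim_{v\to-\infty}\frac{p(v)}{|v|}.
\end{gather*}
We shall see that $p=\lim p_J$, that $\nu>0$, and that $s$ is continuous,
concave and non-negative on $[0,\nu]$. By a \emph{profile} we mean a compactly
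supported measurable function $\rho:\C\to[0,\nu]$. For $\gn>0$ define
\begin{align*}
\SE(\gn)&=\inf\Bigl\{\int V\rho\,d\sigma:\ \int\rho\,d\sigma=\gn\Bigr\},\\
\SA(\gn,E)&=\sup\Bigl\{\int s(\rho)\,d\sigma:\ \int\rho\,d\sigma=\gn,\
\int V\rho\,d\sigma<E\Bigr\},
\end{align*}
where $\rho$ runs over profiles. Our main result is as follows.

\begin{thm}\label{main:thm}
Let $\CD$ be a contact interaction and let $V$ satisfy \eqref{V:eq}. Suppose
that $t\to\infty$, $g\to\infty$ and $\log g=o(t^2)$.

{\rm(i)} Let $t^{-2}n\to\gn>0$. If $E>\SE(\gn)$, then
\begin{equation}\label{main:eq}
\lim t^{-2}\log N(Et^2;H_n)=\SA(\gn,E).
\end{equation}
If $E<\SE(\gn)$, then $N(Et^2;H_n)=0$ for large $t$.

{\rm(ii)} For all $\beta>0$ and $\mu\in\R$,
\begin{equation}\label{trace:eq}
\lim t^{-2}\log\sum_{n\ge0}\tr e^{-\beta(H_n-\mu n)}
=\int p\bigl(\beta(V(x)-\mu)\bigr)\,d\sigma(x).
\end{equation}
\end{thm}

The principal examples are indexed by integers $k\ge1$ and $M\ge0$. Write
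$\Delta(z)=\prod_{i<j}(z_j-z_i)$, take bosons for even $M$ and fermions for odd
$M$, and put
\begin{equation}\label{RR:eq}
\CD=\{(\p_1-\p_2)^l:\ 0\le l<M\}\cup\{\Delta(\p_1,\dots,\p_{k+1})^M\}.
\end{equation}
These are the Laughlin ($k=1$), Moore--Read ($k=2$) and Read--Rezayi ($k\ge3$)
interactions, with $\nu=k/(kM+2)$.

\begin{thm}\label{RR:thm}
For the interactions \eqref{RR:eq}, Theorem \ref{main:thm} holds with no
restriction on the growth of $g$, and also for $g=\infty$. The number
$w=e^{p(v)}$ is the positive solution of
\begin{equation}\label{state:eq}
w=\Lambda_k(e^{-v}w^{-M}),
\end{equation}
where $\Lambda_k(y)$ is the largest eigenvalue of the matrix
$\bigl(y^j\mathbf 1_{i+j\le k}\bigr)_{i,j=0}^k$.
\end{thm}

For fermions with $\CD=\varnothing$ we have $p(v)=\log(1+e^{-v})$, and
\eqref{trace:eq} is a Szeg\H{o} formula for $PV^{(t)}P$ of the kind proved in
\cite{RS}. For $k=1$, equation \eqref{state:eq} reads $w^m-w^{m-1}=e^{-v}$ with
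$m=M+2$. This is the Haldane--Wu equation of state. For $k=2$ it reads
$(w-y)^2(w+y)=w^2$ with $y=e^{-v}w^{-M}$. Part (i) gives, in particular,
$t^{-2}\inf\operatorname{spec}H_n\to\SE(\gn)$; for $k=1$, $g=\infty$ this is the
formula of \cite{LRY,RY}. We know of no earlier proof of \eqref{main:eq} or
\eqref{trace:eq} in a general potential, even for the Laughlin interaction.

The coupling may grow arbitrarily slowly. Thus, on the exponential scale, the
states with small interaction energy per particle are no more numerous than
the counting of exact zero modes predicts, whether or not there is a gap. The
condition $\log g=o(t^2)$ is used only in the lower bounds. We do not know
whether it can be dropped for every $\CD$.

The main tool is a sampling inequality for zero modes, Theorem
\ref{sampling:thm}. An entire function of one variable is controlled by its
jets of length $J$ on a lattice with slightly less than $J$ flux quanta per
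cell. For a zero mode, the equations $D\Psi=0$ express most of the many-body
Taylor coefficients at a site through $h(n,J)$ basic ones and through
coefficients of order at least $J$. The latter can be sampled again. We show
that alternating the two operations ends after $O(n)$ steps, and so costs only
a factor $C^n$. This is negligible once the potential is multiplied by a large
parameter and Jensen's inequality is applied.

Section \ref{zero:sect} collects the algebraic facts, and Section
\ref{sampling:sect} proves the sampling inequality. In Section \ref{upper:sect}
we estimate a model operator on a large square and deduce the upper bound by
localization. Trial subspaces are constructed in Section \ref{trial:sect}, and
the proofs are completed in Section \ref{final:sect}.

\section{Zero modes and asymptotic coefficients}\label{zero:sect}

\subsection{Local estimates}
For an entire function $f$ and $x\in\C$ put
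\[
(U_xf)(u)=f(x+u)e^{-\bar xu-|x|^2/2},
\]
and let $e_{x,j}(f)$ be the coefficient of $u^j$ in $U_xf$. The magnetic
translation $U_x$ shifts the function $|f|e^{-|z|^2/2}$, and $U_xU_y$ equals
$U_{x+y}$ up to a unimodular constant. We also write $U_x$ for its action in
all variables. It commutes with $\p_i-\p_j$. The following properties are
immediate from the definition of $\CI_n$:
\begin{itemize}
\item $\CI_n$ is invariant under $U_x$ and under dilations, and it contains the
homogeneous components of its elements;
\item applying functionals $e_{x,j}$ to $n-m$ of the variables maps $\CI_n$
into $\CI_m$.
\end{itemize}

Throughout, $\psi$ denotes a real function on $\C$ with Lipschitz constant at
most $2$. Cauchy's formula gives
\begin{equation}\label{cauchy:eq}
|e_{x,j}(f)|^2e^{-2\psi(x)}\le C_j\int_{|z-x|<1}|f|^2e^{-|z|^2-2\psi}dz .
\end{equation}
We use this in several variables successively. The quantity
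$|D\Psi(x,\dots,x)|e^{-r|x|^2/2}$ equals $|(DU_x\Psi)(0)|$. Hence, for a
function of $r$ variables,
\begin{equation}\label{Wlocal:eq}
\int|D\Psi(x,\dots,x)|^2e^{-r|x|^2-2r\psi(x)}dx
\le C\!\!\int\limits_{\max|z_i-z_j|<2}\!\!|\Psi|^2\prod_{i}
e^{-|z_i|^2-2\psi(z_i)}dz_i .
\end{equation}
In particular, $W_n$ is bounded.

If $f$ is a polynomial of degree less than $J\le R^2$, and
$q=|z|^2/R^2\ge1$, then
\begin{equation}\label{tail:eq}
\pi|f(z)|^2e^{-|z|^2}\le\|f\|^2e^{-|z|^2}\sum_{j<J}\frac{|z|^{2j}}{j!}
\le\|f\|^2e^{-R^2(q-1-\log q)},
\end{equation}
because the sum does not exceed $q^Je^{|z|^2/q}$.

\subsection{Leading exponents}
Order the monomials $u^\lambda=u_0^{\lambda_0}\cdots u_{n-1}^{\lambda_{n-1}}$
lexicographically, starting from the last exponent, and write
$|\lambda|=\sum\lambda_i$. The leading exponent of a symmetric or antisymmetric
polynomial is a non-decreasing sequence. Its last entry is the degree of the
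polynomial in each variable. Let $\CB_{n,J}$ be the set of leading exponents of
the non-zero elements of $\CI_{n,J}$. It has $h(n,J)$ elements.

\begin{lem}\label{lead:lem}
If a non-zero symmetric polynomial vanishes whenever $k+1$ variables coincide,
then its leading exponent satisfies $\lambda_{i+k}-\lambda_i\ge2$ for all $i$.
\end{lem}

\begin{proof}
Suppose that $\lambda_{i+k}-\lambda_i\le1$. Collect the terms of degree
$|\lambda|$ in which the variables other than $u_i,\dots,u_{i+k}$ have the same
exponents as in $u^\lambda$. They define a symmetric homogeneous polynomial in
$u_i,\dots,u_{i+k}$ which vanishes on the diagonal. Its coefficients sum to
zero, so it contains a monomial with a non-decreasing exponent different from
$(\lambda_i,\dots,\lambda_{i+k})$. But this last sequence is the least
non-decreasing one of its length and sum. Thus $\lambda$ is not leading.
\end{proof}

Put $\kappa=1$ for fermions. For bosons put $\kappa=r(D)-1$, where $D\in\CD$ is
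a non-zero constant. No value occurs more than $\kappa$ times in a leading
exponent. Therefore
\begin{equation}\label{pbound:eq}
h(n,J)=0\ \text{ for }n>\kappa J,\qquad
0\le p_J(v)\le\log(1+e^{-v}+\dots+e^{-\kappa v}).
\end{equation}
The functions $p_J$ are convex, non-increasing and Lipschitz with constant
$\kappa$.

Fix an integer $m_0\ge1$ larger than the orders of all $D\in\CD$, even for
bosons and odd for fermions. The product of $\Delta^{m_0}$ and any symmetric
polynomial is a zero mode. Hence
\begin{equation}\label{hlow:eq}
h(n,J)\ge\binom{J-(m_0-1)(n-1)}{n}\ge1\quad\text{if }1\le n\le J/m_0 .
\end{equation}
Taking $n=\lfloor\eps J\rfloor$ with a small $\eps$, we see that
$\liminf_Jp_J(v)>0$ for every $v$.

\subsection{The interactions \eqref{RR:eq}}
The two-body conditions say that $\Psi=\Delta^M\Phi$ with a symmetric entire
$\Phi$. The last operator in \eqref{RR:eq} has the same degree as the
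polynomial $\Delta(z_1,\dots,z_{k+1})^M$, and maps it to a positive constant.
So the remaining condition says that $\Phi$ vanishes whenever $k+1$ variables
coincide.

Call a sequence of integers $0\le\lambda_0\le\dots\le\lambda_{n-1}$
\emph{admissible} if
\[
\lambda_{i+1}-\lambda_i\ge M,\qquad\lambda_{i+k}-\lambda_i\ge kM+2 .
\]
Put $\lambda_i'=\lambda_i-Mi-2\lfloor i/k\rfloor$, so that
$0\le\lambda_i'\le\lambda_{i+k}'$. Divide the variables into $k$
\emph{layers} $u^{(c)}=(u_i:\ i\equiv c\bmod k)$ and define
\[
\Phi_\lambda(u)=\Delta(u)^M\sum_{\tau\in S_n}
\Bigl[\prod_{c=0}^{k-1}\Delta(u^{(c)})^2\prod_iu_i^{\lambda_i'}\Bigr]\circ\tau .
\]
The next lemma is known \cite{FS,FJMM,BH}, as is the representation by layers
\cite{CGT}. We include the proof because we need the leading coefficient.

\begin{lem}\label{basis:lem}
The polynomial $\Phi_\lambda$ is a homogeneous zero mode. Its leading term is a
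positive integer multiple of $u^\lambda$. The set $\CB_{n,J}$ consists of the
admissible sequences with $\lambda_{n-1}<J$.
\end{lem}

\begin{proof}
Among any $k+1$ variables two lie in one layer, so $\Phi_\lambda\in\CI_n$. Sum
first over the permutations that preserve the layers. This gives a product of
symmetric polynomials, one for each layer, with positive integer leading
coefficients and with leading exponents $\lambda_i-Mi$. The remaining sum
redistributes the variables among the layers. Each summand has a positive
leading coefficient, and its leading exponent is a rearrangement of the
non-decreasing sequence $(\lambda_i-Mi)$. So no cancellation occurs in the
leading term. Multiplication by $\Delta^M$ adds $Mi$ to the $i$-th exponent.
Conversely, all leading exponents are admissible by Lemma \ref{lead:lem}.
\end{proof}

\section{Sampling bounds for zero modes}\label{sampling:sect}

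Fix $J\ge1$ and a lattice $\LL=\ell(\mathbb Z+i\mathbb Z)$ with $\ell^2<\pi J$.
The constants in this section depend only on $\CD$, $J$ and $\ell$. For an
entire function of $n$ variables put
\[
\|\Psi\|_{\infty,\psi}=\sup|\Psi(z)|\prod_ie^{-|z_i|^2/2-\psi(z_i)} .
\]
The first lemma is a weighted version of a standard fact about sampling with
multiplicities \cite{BS}, proved by Beurling's compactness argument.

\begin{lem}\label{one:lem}
If $f$ is entire on $\C$ and $\|f\|_{\infty,\psi}<\infty$, then
\[
\|f\|_{\infty,\psi}\le C\sup_{x\in\LL,\ j<J}|e_{x,j}(f)|e^{-\psi(x)} .
\]
\end{lem}

\begin{proof}
Otherwise there are $f_i,\psi_i$ for which the left side equals $1$ and the
supremum on the right tends to $0$. Applying $U_x$ with a suitable $x\in\LL$
and multiplying by a constant, we may assume that $\psi_i(0)=0$ and that the
weighted modulus of $f_i$ exceeds $1/2$ somewhere in a fixed cell. A
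subsequence converges to an entire function $f\ne0$ with
$|f(z)|\le e^{|z|^2/2+2|z|}$. It has zeros of order at least $J$ on $\LL$.
Jensen's formula gives $\pi JR^2/(2\ell^2)\le R^2/2+o(R^2)$ as $R\to\infty$,
which contradicts $\ell^2<\pi J$.
\end{proof}

A \emph{word} is a collection $\xi=((x_1,j_1),\dots,(x_n,j_n))$ of
\emph{letters} $(x_i,j_i)\in\LL\times\mathbb Z_+$, taken up to order. Given
$\Psi\in\CI_n$, put
\[
e_\xi=e_{x_1,j_1}\otimes\dots\otimes e_{x_n,j_n},\qquad
[\xi]=|e_\xi(\Psi)|\prod_ie^{-\psi(x_i)} .
\]
Call $\xi$ \emph{reduced} if for every $x\in\LL$ the exponents $j_i$ of the
letters with $x_i=x$, arranged in non-decreasing order, form an element of
$\CB_{n_x,J}$. Here $n_x$ is the number of such letters. There are
$\prod_xh(n_x,J)$ reduced words with given numbers $n_x$.

\begin{thm}\label{sampling:thm}
If $\Psi\in\CI_n$ and $\|\Psi\|_{\infty,\psi}<\infty$, then
\[
\|\Psi\|_{\infty,\psi}\le C^n\sup\{[\xi]:\ \xi\text{ is reduced}\} .
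\]
The constant $C$ does not depend on $n$ or $\psi$.
\end{thm}

\begin{proof}
Put $n_0=\kappa J+1$ and $J_0=n_0J$. We consider only words with all
$j_i\le J_0$. Give them the weight $\omega(\xi)=\sum_i\omega(j_i)$, where
\[
\omega(j)=(n_0+1)^{J_0}j-(n_0+1)^j+1 .
\]
The function $\omega$ is integer-valued and strictly increasing on
$\{0,\dots,J_0\}$, and $\omega(0)=0$. We claim that for every word $\xi$ which
is not reduced,
\begin{equation}\label{step:eq}
[\xi]\le C_1\sup\{[\xi']:\ \omega(\xi')\le\omega(\xi)-1\},
\end{equation}
where the supremum of the empty set is $0$.

Suppose first that $j_i\ge J$ for some $i$. Apply the other $n-1$ functionals
to $\Psi$. To the resulting function of $z_i$ apply \eqref{cauchy:eq} and Lemma
\ref{one:lem}. This bounds $[\xi]$ by a constant times the supremum over the
words in which $(x_i,j_i)$ is replaced by a letter $(x,j)$ with $j<J$. These
words have smaller weight.

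Suppose now that all $j_i<J$. At some site $x$ we can choose $m\le n_0$ letters
whose exponents form a non-decreasing sequence $\lambda\notin\CB_{m,J}$. Indeed,
take a site where the definition of a reduced word fails. If $n_x\le n_0$,
choose all its letters. Otherwise choose any $n_0$ of them and recall that
$\CB_{n_0,J}$ is empty.

Let $c_\lambda$ be the functional which takes the coefficient of $u^\lambda$.
Consider a homogeneous element of $\CI_m$ of degree $|\lambda|$ annihilated by
all $c_{\tilde\lambda}$ with non-decreasing $\tilde\lambda>\lambda$. It is also
annihilated by $c_\lambda$, since otherwise $\lambda$ would be its leading
exponent and would belong to $\CB_{m,J}$. Consequently, on all of $\CI_m$,
\begin{equation}\label{relation:eq}
c_\lambda=\sum_{\tilde\lambda>\lambda,\ |\tilde\lambda|=|\lambda|}
\alpha_{\lambda\tilde\lambda}\,c_{\tilde\lambda},
\end{equation}
with a finite sum over non-decreasing sequences. Only finitely many pairs
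$(m,\lambda)$ occur, so the coefficients are bounded.

Apply to $\Psi$ the functionals of the other $n-m$ letters, and then apply
$U_x$. The result lies in $\CI_m$, so \eqref{relation:eq} bounds $[\xi]$ by the
words with $\lambda$ replaced by $\tilde\lambda$. Their exponents do not exceed
$|\lambda|\le J_0$. Since $m\le n_0$, the inequality $\tilde\lambda>\lambda$
implies $\sum(n_0+1)^{\tilde\lambda_i}>\sum(n_0+1)^{\lambda_i}$. As
$|\tilde\lambda|=|\lambda|$, the weight has decreased. This proves
\eqref{step:eq}.

We may assume that $C_1\ge1$. By induction on the weight, $[\xi]$ is at most
$C_1^{\omega(\xi)}$ times the supremum over the reduced words, and
$\omega(\xi)\le n\,\omega(J_0)$. Finally, Lemma \ref{one:lem}, applied in each
variable, bounds $\|\Psi\|_{\infty,\psi}$ by $C^n$ times the supremum of $[\xi]$
over the words with all $j_i<J$.
\end{proof}

\section{Eigenvalue bounds}\label{upper:sect}

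\subsection{The model operator}
Let $R\ge1$, and let $Q$ be the square of side $R$ centred at $0$. Put
\[
\chi=\mathbf 1_Q*\frac{e^{-|\cdot|}}{2\pi},\qquad
d(z)=\dist(z,Q),\qquad Z=R^{-1/2}d .
\]
The function $\chi$ is positive, and $\log\chi$ has Lipschitz constant at most
$1$. Define the space $\GH_n(\chi)$ and the form $W_n^\chi$ by replacing the
weight $e^{-|z|^2}$ with $\chi(z)e^{-|z|^2}$ in the norm and in \eqref{W:eq}. By
\eqref{Wlocal:eq} this form is bounded. Its kernel is $\CI_n\cap\GH_n(\chi)$.

For $0\le g\le\infty$ let $T_n(g)$ be the operator defined in $\GH_n(\chi)$ by
the form of $gW_n^\chi+\sum_iZ(z_i)$, restricted to the kernel if $g=\infty$.
Since $Z\to\infty$ at infinity, the form domain is compactly embedded, by
Montel's theorem. So the spectrum is discrete. Put
\[
\Pi_R(g,v)=\log\sum_{n\ge0}e^{-vn}\tr e^{-T_n(g)} .
\]
This function is non-increasing in both arguments and convex in $v$.

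By \eqref{cauchy:eq}, an orthonormal system $f_j$ in $\GH_1(\chi)$ satisfies
$\sum|f_j|^2\chi e^{-|z|^2}\le C$. Applying Jensen's inequality to the
eigenfunctions of $T_1$, we get
$\tr e^{-\theta T_1}\le C\int e^{-\theta Z}dz\le C_\theta R^2$ for $\theta>0$.
The product formula for the ideal Bose or Fermi gas then gives
\begin{equation}\label{free:eq}
\log\sum_{n\ge0}e^{-vn}\tr e^{-\theta T_n(0)}\le C_\theta R^2e^{-v},
\qquad v\ge1 .
\end{equation}

\begin{lem}\label{model:lem}
For all $R$ and $v$ we have $\Pi_R(\infty,v)<\infty$, and
\[
\limsup_{R\to\infty}R^{-2}\Pi_R(\infty,v)\le\pi^{-1}p(v).
\]
\end{lem}

\begin{proof}
Fix $J$ and $\LL$ as in Section \ref{sampling:sect}. Enumerate the reduced words
with $n$ letters so that the sums $\sum_iZ(x_i)$ form a non-decreasing sequence
$E_1\le E_2\le\cdots$. Let $\Psi\in\CI_n$ have norm $1$ in $\GH_n(\chi)$ and be
annihilated by the functionals of the first $l-1$ words.

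Take $\psi=d-\frac12\log\chi$. By \eqref{cauchy:eq}, applied with the function
$-\frac12\log\chi$, we have $\|\Psi\|_{\infty,\psi}<\infty$, and every reduced
word satisfies $[\xi]^2\le C^ne^{-2\sqrt RE_l}$. Theorem \ref{sampling:thm}
gives
\[
|\Psi(z)|^2\prod_i\chi(z_i)e^{-|z_i|^2-2d(z_i)}\le C^ne^{-2\sqrt RE_l},
\]
with $C$ independent of $R$. Multiply by $\prod e^{-d(z_i)}$ and integrate,
using $\int e^{-d}dz\le CR^2$. By Jensen's inequality,
\[
\exp\bigl(-3\sqrt R\,(T_n(\infty)\Psi,\Psi)\bigr)\le(CR^2)^ne^{-2\sqrt RE_l}.
\]
By the min-max principle, the $l$-th eigenvalue of $T_n(\infty)$ is at least
$\frac23E_l-n\eta_R$, where $\eta_R=\log(CR^2)/(3\sqrt R)\to0$. Summing over $l$
and $n$, we obtain
\[
\Pi_R(\infty,v)\le\sum_{x\in\LL}Jp_J\bigl(v-\eta_R+\tfrac23Z(x)\bigr).
\]
By \eqref{pbound:eq} the series converges, and the points outside $Q$
contribute $O(R^{3/2})$. So the upper limit in question is at most
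$J\ell^{-2}p_J(v)$. Let $\ell^2\uparrow\pi J$ and take the infimum over $J$.
\end{proof}

\begin{lem}\label{coupling:lem}
For fixed $R$ and $v$, $\Pi_R(g,v)\to\Pi_R(\infty,v)$ as $g\to\infty$.
\end{lem}

\begin{proof}
For fixed $n$ the forms increase with $g$, and their domain is compactly
embedded. So the eigenvalues of $T_n(g)$ increase to those of $T_n(\infty)$.
By dominated convergence, it suffices to find one finite $g_0$ with
$\Pi_R(g_0,v)<\infty$.

Choose $K>0$ with $v+K/2\ge1$. Since $\Pi_R(\infty,-K)<\infty$, there is
$n_1\ge1$ for which the lowest eigenvalue of $T_{n_1}(\infty)$ exceeds $Kn_1$.
Hence $T_{n_1}(g_0)\ge Kn_1$ for some finite $g_0$. Divide $n$ variables into
$\lfloor n/n_1\rfloor$ groups of size $n_1$ and a remainder, and keep only the
terms of the form which involve a single group. This gives
$T_n(g_0)\ge K(n-n_1)$. Therefore
\[
T_n(g_0)\ge\tfrac12K(n-n_1)+\tfrac12T_n(0),
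\]
and \eqref{free:eq} with $\theta=1/2$ completes the proof.
\end{proof}

\subsection{Localization}

\begin{thm}\label{upper:thm}
Let $V$ satisfy \eqref{V:eq}. If $t\to\infty$ and $g\to\infty$ in any manner,
the value $g=\infty$ being allowed, then
\[
\limsup t^{-2}\log\sum_{n\ge0}\tr e^{-H_n^{(t)}(g,V)}\le\int p(V)\,d\sigma .
\]
\end{thm}

\begin{proof}
The Lipschitz functions $\inf_y(V(y)+L|x-y|)$ satisfy \eqref{V:eq} and increase
to $V$ as $L\to\infty$. By \eqref{pbound:eq} and dominated convergence, we may
assume that $V$ has a finite Lipschitz constant $L$.

For $a\in R\mathbb Z^2$ put $\chi_a=\chi(\cdot-a)$ and $Z_a=Z(\cdot-a)$. Since
$\int|y|e^{-|y|}dy=4\pi$, we have
\[
\sum_a\chi_a=1,\qquad\sum_a\chi_aZ_a\le2R^{-1/2},\qquad
\sum_a\chi_a(z)|z-a|\le R+2 .
\]
Put $v_a=V(a/t)-3R^{-1/2}$. For $t\ge L(R+2)\sqrt R$ it follows that
\begin{equation}\label{minor:eq}
\sum_a\chi_a(v_a+Z_a)\le V^{(t)} .
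\end{equation}

Insert $1=\sum_a\chi_a(z_i)$ in each variable into the norm of
$\Psi\in\GH_n$. The terms are indexed by the assignments of variables to
squares, and those with the same occupation numbers $(n_a)$ are equal. So the
map $\Psi\mapsto\bigl((n!/\prod n_a!)^{1/2}\Psi\bigr)_{(n_a)}$ is an isometry
\[
\GH_n\to\bigoplus_{\sum n_a=n}\ \bigotimes_a\GH_{n_a}(\chi_a).
\]
Write \eqref{W:eq} as a sum over $r$-tuples of variables, and insert the same
partition of unity. Discard the non-negative terms in which an interacting
$r$-tuple is not assigned to a single square. What remains is the sum of the
forms $W_{n_a}^{\chi_a}$. By \eqref{minor:eq}, the potential energy is at least
that of the potentials $v_a+Z_a$. Magnetic translations identify the operator
in each factor with $T_{n_a}(g)+v_an_a$. The min-max principle now gives, for
every finite $g_0\le g$,
\[
\log\sum_n\tr e^{-H_n^{(t)}(g,V)}\le\sum_a\Pi_R(g_0,v_a).
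\]

By Lemma \ref{coupling:lem}, for large $g_0$ the function $\Pi_R(g_0,v)$ is
finite at $v=\min V-4$. Hence it is continuous for larger $v$. In view of
\eqref{free:eq} and \eqref{V:eq}, the Riemann sums converge:
\[
\lim_{t\to\infty}t^{-2}\sum_a\Pi_R(g_0,v_a)
=\int R^{-2}\Pi_R\bigl(g_0,V(x)-3R^{-1/2}\bigr)dx .
\]
Let $g_0\to\infty$, using Lemma \ref{coupling:lem} and dominated convergence.
Then let $R\to\infty$. For large $R$ the integrand is at most $Ce^{-V}$, by
\eqref{free:eq}, Lemma \ref{model:lem} and monotonicity in $v$. Fatou's lemma,
Lemma \ref{model:lem} and the continuity of $p$ give the assertion.
\end{proof}

\section{Trial subspaces}\label{trial:sect}

\subsection{Separated droplets}
For a general interaction we place zero modes in disjoint discs. Packing by
discs is familiar from the theory of Coulomb systems \cite{LL}.

\begin{lem}\label{drop:lem}
Let $\Om_\alpha$ be finitely many discs with centres $y_\alpha$, radii
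$r_\alpha$ and disjoint closures. Let $V_\alpha>\sup_{\Om_\alpha}V$ and
$J_\alpha=\lfloor r_\alpha^2t^2\rfloor$. If $\log g=o(t^2)$, then for large $t$
and all $n_\alpha\ge0$, with $n=\sum n_\alpha$,
\[
N\Bigl(\sum_\alpha n_\alpha V_\alpha+1;\ H_n\Bigr)
\ge\prod_\alpha h(n_\alpha,J_\alpha).
\]
\end{lem}

\begin{proof}
By \eqref{pbound:eq} we may assume that $n\le Ct^2$. Take slightly larger
concentric discs $\Om_\alpha'$, with disjoint closures, on which
$V\le V_\alpha$. Let $\CK_\alpha$ be the image under $U_{-ty_\alpha}$ of the
polynomials of degree less than $J_\alpha$. We call a quantity
\emph{negligible} if it is $O(e^{-ct^2})$ with some $c>0$. By \eqref{tail:eq}
and \eqref{V:eq}, the integral of $(1+|V^{(t)}|^2)|f|^2e^{-|z|^2}$ over the
complement of $t\Om_\alpha'$ is negligible, uniformly over unit vectors
$f\in\CK_\alpha$.

Let $\CK$ be the external orthogonal sum of the $\CK_\alpha$, and let
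$Y:\CK\to\GH_1$ be the map $(f_\alpha)\mapsto\sum f_\alpha$. Then
$\|Y^*Y-I\|$ is negligible. The operator $Y^*V^{(t)}Y$ is bounded uniformly in
$t$, and does not exceed $\bigoplus V_\alpha$ up to a negligible error.

In the symmetric or antisymmetric $n$-th tensor power of $\CK$, consider the
sector with $n_\alpha$ particles in $\CK_\alpha$. It contains a copy $\CM$ of
$\bigotimes_\alpha U_{-ty_\alpha}\CI_{n_\alpha,J_\alpha}$. Let $\Phi\in\CM$ be a
unit vector and $\Psi=Y^{\otimes n}\Phi$. Up to negligible errors, $\Psi$ has
norm $1$ and potential energy at most $\sum n_\alpha V_\alpha$.

To estimate a term of \eqref{W:eq}, decompose $\Phi$ according to the spaces
$\CK_{\alpha_1},\dots,\CK_{\alpha_r}$ of the first $r$ variables. The components
with $\alpha_1=\dots=\alpha_r$ contribute zero. For the others use
\eqref{Wlocal:eq} with $\psi=0$. In its domain of integration some variable
$z_i$ lies outside $t\Om_{\alpha_i}'$, so these components contribute
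negligibly. Hence $gW_n[\Psi]$ is negligible too, and the min-max principle
applies.
\end{proof}

\subsection{The entropy function}
Call $\rho$ a \emph{regular value} if $\rho=-p'(v)$ at some point $v$ where $p$
is differentiable.

\begin{lem}\label{entropy:lem}
{\rm(a)} We have $p=\lim p_J$. The function $p$ is positive and convex, and
$0<\nu\le\kappa$.

{\rm(b)} For every regular value $\rho$ there are integers $n(J,\rho)$ such
that
\[
J^{-1}n(J,\rho)\to\rho,\qquad J^{-1}\log h(n(J,\rho),J)\to s(\rho),
\qquad J\to\infty .
\]

{\rm(c)} The function $s$ is continuous, concave and non-negative on $[0,\nu]$,
$s(0)=0$, and $p(v)=\max_{0\le\rho\le\nu}(s(\rho)-v\rho)$. Every point of the
graph of $s$ over $[0,\nu]$ is a limit of convex combinations of two points of
this graph with regular abscissas.
\end{lem}

\begin{proof}
(a) Take the unit disc $\Om$, the potential
$V=v-\eps+L\dist(\cdot,\Om)$, and $g=t=\sqrt J$. Lemma \ref{drop:lem} with one
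disc gives $\sum_n\tr e^{-H_n}\ge e^{Jp_J(v)-1}$. Hence
$\limsup p_J(v)\le\int p(V)d\sigma$, by Theorem \ref{upper:thm}. As $L\to\infty$
and $\eps\to0$, the integral tends to $p(v)$. The other statements follow from
the convexity of $p_J$, \eqref{pbound:eq} and \eqref{hlow:eq}.

(b) Let $\rho=-p'(v)$, and let $n=n(J,\rho)$ maximize $h(n,J)e^{-vn}$. There are
at most $\kappa J+1$ non-zero terms, so $J^{-1}(\log h(n,J)-vn)\to p(v)$. For any
$v'$ we have $J^{-1}(\log h(n,J)-v'n)\le p_J(v')$. So each limit point
$\tilde\rho$ of $n/J$ satisfies $p(v')\ge p(v)-(v'-v)\tilde\rho$ for all $v'$.
Thus $\tilde\rho=\rho$, and $J^{-1}\log h(n,J)\to p(v)+v\rho=s(\rho)$.

(c) The function $s$ is concave and upper semicontinuous, and equals $-\infty$
outside $[0,\nu]$. It is non-negative at regular values by (b), and $0$ and
$\nu$ are limits of regular values. Hence it is non-negative and continuous on
$[0,\nu]$. Also $s(0)=\inf p=0$, and the formula for $p$ is Legendre duality.
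Each $\rho\in(0,\nu)$ lies in an interval $[-p'(v+0),-p'(v-0)]$. On it $s$ is
affine, and its ends are limits of regular values.
\end{proof}

\subsection{Exact zero modes}
In this subsection the interaction is \eqref{RR:eq}. Fix a disc
$\Om=\{|x|<L\}$. For $0<\delta<1$ consider the squares of the grid of mesh
$\delta$ which lie in $\Om$, and let $y_a$ be their centres. Put $T=t^2$ and
$J=\lfloor T\delta^2/\pi\rfloor$.

\begin{lem}\label{exact:lem}
Let $\eps>0$, let $\delta$ be small enough, and let $t>t_0(\delta)$. Suppose
that $h(n_a,J)>0$ for all $a$, and put $n=\sum n_a$. Then there is a space of
polynomials $\CM\subset\CI_n$ of dimension $\prod_ah(n_a,J)$ such that the
arithmetic mean of the eigenvalues of the form $\sum_iV^{(t)}(z_i)$ on $\CM$ is
at most
\[
\sum_an_aV(y_a)+\eps T .
\]
\end{lem}

\begin{proof}
We use the variables $x=z/t$, in which the weight is $e^{-T|x|^2}$. Note that
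$n\le CT$.

\emph{Step 1: a triangular system.}
Label the variables $x_{a,i}$, $0\le i<n_a$. Let $x^{(c)}$ consist of those with
$i\equiv c\bmod k$, and let $n_{a,c}$ be the number of them with first index
$a$. Put
\[
q_a=J-Mn_a-2\lfloor n_a/k\rfloor+kM+2,
\]
so that
\begin{equation}\label{flux:eq}
J\le q_a+Mn_a+2n_{a,c}\le J+kM+4 .
\end{equation}
Let $\lambda=(\lambda^a)$ be a family with $\lambda^a\in\CB_{n_a,J}$. The numbers
$\lambda'_{a,i}=\lambda_i^a-Mi-2\lfloor i/k\rfloor$ do not decrease along a
layer, and the last index of a layer is at least $n_a-k$. Hence
$0\le\lambda'_{a,i}<q_a$. Define
\begin{gather*}
G_\lambda=\prod_c\Delta(x^{(c)})^2\prod_{a,i}
\Bigl[(x_{a,i}-y_a)^{\lambda'_{a,i}}\prod_{b\ne a}(x_{a,i}-y_b)^{q_b}\Bigr],\\
\Psi_\lambda=\Delta(x)^M\sum_{\tau\in S_n}G_\lambda\circ\tau .
\end{gather*}
As in Lemma \ref{basis:lem}, $\Psi_\lambda\in\CI_n$. Let $\CM$ be the span of
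these polynomials. By \eqref{flux:eq}, their degree in each variable is less
than $(L+1)^2T$.

Substitute $x_{a,i}=y_a+u_{a,i}$, and let $F_\lambda$ be the functional which
takes the coefficient of $\prod u_{a,i}^{\lambda_i^a}$. In $G_\lambda\circ\tau$
the slot $(a,i)$ is filled by a variable located near some $y_b$. Call the slot
\emph{displaced} if $b\ne a$. We compare the order of vanishing of
$G_\lambda\circ\tau$ at $u=0$ with that of $G_\lambda$.

The order of $\prod_c\Delta(x^{(c)})^2$ cannot decrease, because $(n_{a,c})_c$ is
the most even splitting of $n_a$ into $k$ parts. A displaced slot contributes
$q_b$ instead of $\lambda'_{a,i}$. For each $a$, the number of displaced slots
with first index $a$ equals the number of displaced slots filled from $y_a$. So
the total contribution of the one-body factors increases by the sum of
$q_a-\lambda'_{a,i}>0$ over the displaced slots.

Consequently, only the permutations without displaced slots enter the lowest
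homogeneous part of $\Psi_\lambda$ in $u$. This part equals
$C_y\prod_a\Phi_{\lambda^a}(u_{a,0},\dots,u_{a,n_a-1})$, where
\begin{equation}\label{Cy:eq}
\log|C_y|^2=\sum_{a\ne b}\Bigl(Mn_an_b+2\sum_cn_{a,c}n_{b,c}+2n_aq_b\Bigr)
\log|y_a-y_b| .
\end{equation}
By Lemma \ref{basis:lem}, $F_{\tilde\lambda}(\Psi_\lambda)=0$ if
$|\tilde\lambda|<|\lambda|$, and also if $|\tilde\lambda|=|\lambda|$ and
$\tilde\lambda$ is lexicographically larger. Thus the matrix
$F_{\tilde\lambda}(\Psi_\lambda)$ is triangular in a suitable order, with
diagonal entries of modulus at least $|C_y|$. In particular, $\CM$ has the
required dimension.

\emph{Step 2: norm estimates.}
Fix a real $U\in C_0^\infty(\C)$ and $0<\theta<1$. Let $\|\cdot\|_\theta$ be the
norm with the additional weight $\exp(\theta T\sum U(x_i))$. We write $\sR$ for
any quantity such that $\limsup_{T\to\infty}T^{-2}|\sR|\to0$ as $\delta\to0$,
uniformly in $n_a$, $\lambda$ and $x$. For example,
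$nJ\log(1/\delta)=\sR$ and $\log n!=\sR$.

Put $K(x)=\frac12\log(|x|^2+\delta^2)$, and for two measures put
\[
I(\sm,\sm')=\iint K(x-x')\,d\sm(x)\,d\sm'(x'),\qquad I(\sm)=I(\sm,\sm).
\]
We have $I(\sm)\le0$ for measures of total mass zero. This follows from the
formula $\log(1+u)=\int_0^\infty(1-e^{-\tau u})e^{-\tau}\tau^{-1}d\tau$ and the
positive definiteness of Gaussians.

Let $\sm_c$ be the sum of unit masses at the points of $x^{(c)}$. Let $\sm_c^0$
and $\sq$ be the measures with masses $n_{a,c}$ and $q_a$, respectively, at the
points $y_a$. Put $\sm=\sum\sm_c$, $\sm^0=\sum\sm_c^0$ and
\[
\CQ=MI(\sm)+2\sum_cI(\sm_c)+2I(\sm,\sq).
\]
Let $\CQ^0$ be the same expression with $\sm_c^0$ in place of $\sm_c$. We have
$\log|x|\le K(x)$ and
$|x-y_a|^{\lambda'_{a,i}}\le\delta^{-q_a}e^{q_aK(x-y_a)}$. Therefore
\[
\log|\Delta^MG_\lambda|^2\le\CQ+\sR .
\]
Moreover, $\CQ^0=\log|C_y|^2+\sR$. Indeed, by \eqref{Cy:eq} the difference is at
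most a constant times
\[
J^2\sum_a\Bigl(\log\frac1\delta+\sum_{b\ne a}\frac{\delta^2}{|y_a-y_b|^2}\Bigr)
\le CT^2\delta^2\Bigl(1+\log\frac1\delta\Bigr).
\]

Expanding the quadratic expression $\CQ$ and using $I(\sm-\sm^0)\le0$, we get
\[
\CQ\le\CQ^0+2\sum_cI(\sm_c-\sm_c^0,\ M\sm^0+2\sm_c^0+\sq)
+2\sum_cI(\sm_c-\sm_c^0).
\]
By \eqref{flux:eq}, the measure $M\sm^0+2\sm_c^0+\sq$ has mass $J+O(1)$ at every
$y_a$. So its convolution with $2K/T$ is a Riemann sum for
\[
\frac2\pi\int_\Om\log|x-y|\,dy=|x|^2-\zeta(x)+\text{const}.
\]
Here $\zeta=0$ in $\Om$, and $\zeta=|x|^2-L^2-2L^2\log(|x|/L)\ge0$ outside. The
error is $o(1)\log(2+|x|)$, uniformly in $x$, as $T\to\infty$ and then
$\delta\to0$. Since $\log(2+|x|)\le C(1+\zeta(x))$, it follows that
\[
\CQ-T\int|x|^2d\sm\le\CQ^0-T\int|x|^2d\sm^0-\frac T2\int\zeta\,d\sm
+2\sum_cI(\sm_c-\sm_c^0)+\sR .
\]

Let $f=(\p_{x_1}^2+\p_{x_2}^2)U/2\pi$. Then $\int f\,dx=0$, and $K*f\to U$
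uniformly as $\delta\to0$. By the Cauchy--Schwarz inequality for the form $-I$,
\[
\theta T\int U\,d(\sm_c-\sm_c^0)+2I(\sm_c-\sm_c^0)
\le\tfrac18\theta^2T^2|I(f)|+\sR\le C_U\theta^2T^2+\sR .
\]
The same estimates hold for every $G_\lambda\circ\tau$. Since
$\int e^{-T\zeta/2}dx\le C$, integration gives
\begin{equation}\label{norm1:eq}
\log\|\Psi_\lambda\|_\theta^2\le\log|C_y|^2
+T\int(\theta U-|x|^2)\,d\sm^0+C_U\theta^2T^2+\sR .
\end{equation}
On the other hand, $|\Psi(x)|^2\le(T/\pi)^n\|\Psi\|^2e^{T\sum|x_i|^2}$ for any
entire $\Psi$. Cauchy's inequality on a polydisc of radius $\delta$ then gives
\begin{equation}\label{norm2:eq}
\log\|F_\lambda\|^2\le T\int|x|^2d\sm^0+\sR .
\end{equation}

\emph{Step 3: determinants.}
We compare Gram determinants, as is customary for spaces of holomorphic
sections (cf.\ \cite{BB}). Let $\Gamma_0$ and $\Gamma_\theta$ be the Gram
matrices of the $\Psi_\lambda$ for the two norms. Hadamard's inequality and
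Step 1 give
\[
\det\Gamma_\theta\le\prod_\lambda\|\Psi_\lambda\|_\theta^2,\qquad
\det\Gamma_0\ge\prod_\lambda|C_y|^2\|F_\lambda\|^{-2}.
\]
Take an orthonormal basis of $\CM$ which is also orthogonal for
$\|\cdot\|_\theta$, and apply Jensen's inequality to each of its elements. This
shows that $\log(\det\Gamma_\theta/\det\Gamma_0)$ is at least $\theta T$ times the
trace of the form $\sum U(x_i)$ on $\CM$. By \eqref{norm1:eq} and
\eqref{norm2:eq}, the mean eigenvalue of this form is at most
\[
\sum_an_aU(y_a)+C_U\theta T+\sR/(\theta T).
\]

Finally, choose $U$ so that $V\le U\le V+\eps'$ for $|x|\le L+2$. By
\eqref{tail:eq} and the bound on the degrees, the region $|x|>L+2$ contributes
$O(e^{-cT})$ to the forms of $V$ and $U$ on $\CM$. Choosing $\eps'$, $U$,
$\theta$ and $\delta$ in this order proves the lemma.
\end{proof}

\section{The general asymptotic formulas}\label{final:sect}

\subsection{The lower bound}

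\begin{lem}\label{lower:lem}
Let $\rho$ be a profile with $\int\rho\,d\sigma=\gn>0$ and
$\int V\rho\,d\sigma<E$. Let $t\to\infty$ and $t^{-2}n\to\gn$. Suppose that
either $\log g=o(t^2)$, or the interaction is \eqref{RR:eq} and $0<g\le\infty$.
Then
\[
\liminf t^{-2}\log N(Et^2;H_n)\ge\int s(\rho)\,d\sigma .
\]
\end{lem}

\begin{proof}
Fix a square containing the support of $\rho$, and a disc $\Om_*$ of radius $1$
at a positive distance from it. For any $\eps>0$ there are finitely many discs
$\Om_\alpha$ in this square, with radii $r_\alpha$ and disjoint closures, regular
values $\rho_\alpha$, and numbers $V_\alpha>\sup_{\Om_\alpha}V$, such that
\begin{gather*}
\gn-\eps<\sum r_\alpha^2\rho_\alpha<\gn,\qquad
\sum r_\alpha^2\rho_\alpha V_\alpha<\int V\rho\,d\sigma+\eps,\\
\sum r_\alpha^2s(\rho_\alpha)>\int s(\rho)\,d\sigma-\eps .
\end{gather*}
To find them, multiply $\rho$ by a constant slightly less than $1$. Cut the
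square into small squares and replace $\rho$ by its mean on each of them, which
does not decrease $\int s(\rho)d\sigma$. By Lemma \ref{entropy:lem}(c), we can
divide each small square into two rectangles carrying regular values, with an
arbitrarily small change in the integrals of $\rho$ and $s(\rho)$ over it. Then
fill the rectangles by discs up to a set of small area, and note that
$\sigma(\Om_\alpha)=r_\alpha^2$.

Suppose that $\log g=o(t^2)$. Put $n_\alpha=n(J_\alpha,\rho_\alpha)$. For large
$t$ the number $n_*=n-\sum n_\alpha$ lies between $0$ and $\eps t^2$. Assign these
particles to $\Om_*$. For small $\eps$ we have $h(n_*,\lfloor t^2\rfloor)\ge1$ by
\eqref{hlow:eq}. The energy in Lemma \ref{drop:lem} is at most
$t^2(\int V\rho\,d\sigma+C\eps)$, which is less than $Et^2$. By Lemma
\ref{entropy:lem}(b), the lower limit is at least $\int s(\rho)d\sigma-\eps$.

For the interactions \eqref{RR:eq} it suffices to consider $g=\infty$. Use Lemma
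\ref{exact:lem}, with $\Om$ containing all the discs and with a small $\delta$.
Assign $n(J,\rho_\alpha)$ particles to each grid square contained in
$\Om_\alpha$. At most $\eps t^2$ particles remain. Distribute them as evenly as
possible among the squares contained in $\Om_*$, and leave the other squares
empty. By \eqref{hlow:eq}, all $h(n_a,J)$ are positive if $\eps$ is small.

We obtain a space $\CM$ with $\log\dim\CM\ge t^2(\int s(\rho)d\sigma-2\eps)$, on
which the mean eigenvalue is at most $E't^2$ with some fixed $E'<E$. All
eigenvalues are at least $n\min V\ge-Ct^2$. So a fixed positive fraction of the
eigenvalues on $\CM$ lies below $Et^2$, and the min-max principle applies.

In both cases it remains to let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorems \ref{main:thm} and \ref{RR:thm}}
By Lemma \ref{entropy:lem}(c), for any $\beta\ge0$ and $\gamma\in\R$,
\begin{equation}\label{dual:eq}
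\sup_\rho\int\bigl(s(\rho)-(\beta V+\gamma)\rho\bigr)d\sigma
=\int p(\beta V+\gamma)\,d\sigma,
\end{equation}
where the supremum is over profiles. It is approached by cutting off the
function $-p'(\beta V+\gamma+0)$ outside large discs.

The upper bound in \eqref{trace:eq} is Theorem \ref{upper:thm}, with the
coupling $\beta g$ and the potential $\beta(V-\mu)$. For the lower bound use
\begin{equation}\label{cheb:eq}
N(Et^2;H_n)\,e^{-\beta Et^2-\gamma n}\le\sum_{m\ge0}\tr e^{-\beta H_m-\gamma m},
\qquad\beta>0,
\end{equation}
with $\gamma=-\beta\mu$. Apply Lemma \ref{lower:lem} to an arbitrary non-zero
profile, let $E\downarrow\int V\rho\,d\sigma$, and use \eqref{dual:eq}. This
proves part (ii).

The lower bound in \eqref{main:eq} is Lemma \ref{lower:lem}. The function $\SA$
is concave on the open convex set $\{\gn>0,\ E>\SE(\gn)\}$, and it is finite
there by \eqref{dual:eq}. It is non-decreasing in $E$. So at the given point
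$(\gn,E)$ there are $\beta\ge0$ and $\gamma$ such that, on this set,
\[
\SA(\gn',E')\le\SA(\gn,E)+\beta(E'-E)+\gamma(\gn'-\gn).
\]
For a non-zero profile $\rho$ take $\gn'=\int\rho\,d\sigma$ and let
$E'\downarrow\int V\rho\,d\sigma$. Then \eqref{dual:eq} gives
\[
\beta E+\gamma\gn+\int p(\beta V+\gamma)\,d\sigma\le\SA(\gn,E).
\]
Since $p>0$, this forces $\beta>0$. The upper bound in \eqref{main:eq} now
follows from \eqref{cheb:eq} and Theorem \ref{upper:thm}.

Let $E<\SE(\gn)$. Choose $\mu$ with
$\nu\sigma(\{V<\mu\})\le\gn\le\nu\sigma(\{V\le\mu\})$. Then
\[
\SE(\gn)=\mu\gn-\nu\int(\mu-V)_+d\sigma .
\]
By Lemma \ref{entropy:lem}(c), $\beta^{-1}p(\beta u)$ decreases to $\nu(-u)_+$ as
$\beta\to\infty$. Hence, for large $\beta$,
\[
\beta(E-\mu\gn)+\int p\bigl(\beta(V-\mu)\bigr)d\sigma<0 .
\]
By \eqref{cheb:eq} and Theorem \ref{upper:thm}, $N(Et^2;H_n)<1$ for large $t$.
This completes the proof of Theorem \ref{main:thm}. The growth of $g$ was
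restricted only in Lemma \ref{lower:lem}, so the first assertion of Theorem
\ref{RR:thm} is proved as well.

It remains to check \eqref{state:eq}. Write $h_M$ for the function $h$ of the
interaction \eqref{RR:eq}. For $M=0$ a sequence is admissible if and only if any
two consecutive values are taken at most $k$ times in total. By Lemma
\ref{basis:lem} and the Perron--Frobenius theorem, $\sum_nh_0(n,J)y^n$ is
comparable with $\Lambda_k(y)^J$. Subtracting $Mi$ from $\lambda_i$ gives
$h_M(n,J)=h_0(n,J-M(n-1))$ for $n\ge1$. Therefore the series
$\sum_{n,J}h_M(n,J)e^{-vn}w^{-J}$ converges if and only if
$w>\Lambda_k(e^{-v}w^{-M})$. The right side is continuous and non-increasing in
$w$, and the threshold of convergence is $e^{p(v)}$. This gives
\eqref{state:eq}. \qed

\end{document}
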